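\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm_intro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem_intro}[thm_intro]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}^{(n)}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hb}{\mathrm{H}_{\mathrm{b}}}

\title[Median quasimorphisms on trees]
{A short proof of the trichotomy for median quasimorphisms on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iozzi, Pagliantini and Sisto showed that a minimal action on a tree with all
valences at least three is highly transitive on geodesics, has a fixed end, or
carries infinitely many independent median quasimorphisms. We give a short,
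self-contained proof. If every geodesic can be moved into the axis of one
hyperbolic element $a$, then the action is highly transitive. If not, and if no
end is fixed, there is an element $b$ for which the words $a^nba^2$ provide the
quasimorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The second bounded cohomology of a group $\Gamma$ is most often studied through
\emph{quasimorphisms}, the functions $f\colon\Gamma\to\RR$ for which
$\delta^1f(g,h):=f(g)+f(h)-f(gh)$ is bounded. Such a function gives a class
$[\delta^1f]\in\hb^2(\Gamma,\RR)$, which vanishes exactly when $f$ is the sum of
a homomorphism and a bounded function. Brooks \cite{Brooks} obtained non-zero
classes on free groups by counting subwords, and Fujiwara \cite{Fujiwara}
treated a large family of amalgamated products and HNN extensions.

\medskip
This note concerns a version of the counting construction, due to Monod and
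Shalom \cite{MS}, which is available whenever $\Gamma$ acts on a simplicial tree
$\TT$. Write $\En$ for the set of oriented geodesics of length $n\geq1$ in $\TT$,
and call the elements of the orbit $\Gamma s$ the \emph{copies} of $s\in\En$. For
vertices $x,y$ put
\[
F_s(x,y):=\#\{\text{copies of $s$ in }[x,y]\}-\#\{\text{copies of $s$ in }[y,x]\},
\]
where a copy is counted only if its orientation agrees with that of the ambient
geodesic. Given a base vertex $v$, the \emph{median quasimorphism} of $s$ is
\[
f_s(g):=F_s(v,gv).
\]
In Section~\ref{sec:proof} we give a new proof of the main result of \cite{IPS},
where this function is denoted by $f_{\rho(\Gamma)s}$.

\begin{thm_intro}[Iozzi--Pagliantini--Sisto]\label{thm:main}
Let $\TT$ be a tree whose vertices all have valence at least $3$. A minimal
action of a group $\Gamma$ on $\TT$ satisfies exactly one of the following.
\begin{enumerate}[$(i)$]
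\item For some $l\in\{1,2\}$, every vertex $v$ and every $n\geq 1$, the set
\[
\{[x,y]\in\En:\ d(x,v)\equiv0 \bmod l\}
\]
is a single $\Gamma$-orbit.
\item Some point of $\partial\TT$ is fixed by $\Gamma$.
\item There is an infinite sequence of geodesics $s_n$ such that the classes
$[\delta^1f_{s_n}]$ are linearly independent in $\hb^2(\Gamma,\RR)$.
\end{enumerate}
In case $(iii)$ there is an injective linear map $\ell^1\to\hb^2(\Gamma,\RR)$.
\end{thm_intro}

\begin{rem_intro}
Minimality means that no proper non-empty subtree is invariant. The tree need not
be locally finite, and the action need not be faithful, cocompact or free of
inversions.
\end{rem_intro}

The proof in \cite{IPS} labels the geodesics between points of a vertex orbit.
The labelling is built case by case, according to the ways in which such
geodesics can be concatenated. It is then used to realise words with small
overlaps, and the cancellation in their products has to be estimated. Here the
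case analysis is replaced by one observation about periodicity along an axis
(Lemma~\ref{lem:periodic}). We only use positive words in two elements, chosen so
that no cancellation occurs, and the overlap estimates are replaced by the
inspection of the word $a^nba^2b^3$. Nothing beyond the elementary geometry of
trees is needed.

\medskip
The idea of producing quasimorphisms from two hyperbolic elements with
inequivalent axes is due to Bestvina and Fujiwara \cite{BF02,BF09}. Caprace and
Fujiwara \cite[Theorem~1.8]{CF} combined their theorem with a density argument at
infinity to obtain a trichotomy for proper CAT(0) spaces with rank one
isometries. For locally finite trees this is close to Theorem~\ref{thm:main},
although it is not a statement about the functions $f_s$. Inequivalent elements
are constructed on general hyperbolic spaces in \cite[Section~4.3]{OOR}, and a
line into which every geodesic can be moved appears as a hypothesis in
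\cite[Theorem~2]{BB}. Lemmas~\ref{lem:a} and~\ref{lem:b} below are standard in
substance (compare the Double Skewering Lemma of \cite{CS}), as is the summation
that embeds $\ell^1$. We include their proofs and use none of the results just
mentioned. What is new here is the short route through
Lemmas~\ref{lem:periodic}, \ref{lem:read} and~\ref{lem:values}.

\section{Notation}\label{sec:notation}

Let $\Gamma$ and $\TT$ be as in Theorem~\ref{thm:main}. Edges and geodesics are
oriented, and geodesics join two vertices. We write $|s|$ for the length of $s$
and $\bar s$ for its reverse. A \emph{half-tree} is one of the two components
left by removing the interior of an edge.

The function $F_s$ is $\Gamma$-invariant and antisymmetric, and for all vertices
$x,y,z$ it satisfies
\begin{equation}\label{eq:defect}
|F_s(x,y)+F_s(y,z)-F_s(x,z)|\leq3|s|.
\end{equation}
Indeed, if $y\in[x,z]$, only the subgeodesics of $[x,z]$ of length $|s|$ with $y$
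in their interior contribute. There are fewer than $|s|$ of them, and each
contributes $0$ or $\pm1$. In general, cut each of the three geodesics at the
median of $x,y,z$ and apply this estimate three times.

It follows that $|\delta^1f_s|\leq3|s|$. It also follows that moving the base
vertex changes $f_s$ by a bounded function, so that $[\delta^1f_s]$ does not
depend on $v$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Mutual exclusiveness}\label{sub:exclusive}

Assume $(i)$. The stabiliser of $v$ is transitive on the edges leaving $v$, so it
fixes no end, and $(ii)$ fails. If $d(v,y)$ is even, then $[y,v]$ is a copy of
$[v,y]$, so $F_s(v,y)=0$. Deleting the last edge of a geodesic changes $F_s$ by
at most $1$. Hence $|f_s|\leq1$ for every $s$, and $(iii)$ fails.

Assume now that $\Gamma$ fixes $\xi\in\partial\TT$, and let $s$ be any geodesic.
For vertices $x,y$, the difference $F_s(x,z)-F_s(y,z)$ is eventually constant as
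$z$ moves along a ray to $\xi$. This is because each further step eventually adds
the same subgeodesic of length $|s|$ to $[x,z]$ and to $[y,z]$. Call the constant
$B(x,y)$. Then $B$ is $\Gamma$-invariant and $B(x,y)+B(y,y')=B(x,y')$, so
$g\mapsto B(v,gv)$ is a homomorphism. By \eqref{eq:defect} we have
$|F_s-B|\leq3|s|$. Hence $[\delta^1f_s]=0$, and $(iii)$ fails.

\subsection{The strategy}

It remains to derive $(iii)$ from the failure of $(i)$ and $(ii)$. We start from
a hyperbolic element $a$ with axis $A$. The failure of $(i)$ gives a geodesic
that cannot be moved into $A$. The failure of $(ii)$ lets us place a copy of it
inside $[v,bv]$, for a second element $b$. Along the geodesic of a positive word
in $a$ and $b$, a stretch that can be moved into $A$ then covers no letter $b$.
This determines enough letters to evaluate the quasimorphisms.

\subsection{Choice of two elements}

Fix an edge $e$ with origin $v$.

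\begin{defi}
An element $g\in\Gamma$ \emph{advances} $e$ if some geodesic runs through $e$ and
later through $ge$, respecting both orientations.
\end{defi}

Thus if a geodesic runs through $h_1e$ and later through $h_2e$, then
$h_1^{-1}h_2$ advances $e$. If $g$ advances $e$, then $[v,gv]$ begins with $e$
and can be continued by $ge$ without backtracking. Therefore, if $h_1,\dots,h_k$
all advance $e$, the concatenation of
\begin{equation}\label{eq:concat}
[v,h_1v],\quad h_1[v,h_2v],\quad\dots,\quad h_1\cdots h_{k-1}[v,h_kv]
\end{equation}
does not backtrack. It is then the geodesic $[v,h_1\cdots h_kv]$, and the product
$h_1\cdots h_k$ also advances $e$.

\begin{lemma}\label{lem:a}
Some element $a\in\Gamma$ advances $e$.
\end{lemma}

\begin{proof}
By minimality the convex hull of $\Gamma v$ is $\TT$, so $\Gamma v$ meets every
half-tree. As $\TT$ has no leaves, each side of $e$ contains a half-tree disjoint
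from $e$, and hence a copy of $e$. These two copies and $e$ itself lie on one
geodesic, and two of the three point in the same direction along it.
\end{proof}

Fix such an $a$. The geodesics $a^k[v,av]$, $k\in\mathbb Z$, form a line $A$,
which $a$ translates by $d(v,av)$.

\begin{defi}
A geodesic \emph{fits in $A$} if one of its copies lies in $A$, with either
orientation.
\end{defi}

This property passes to copies, to reverses and to subgeodesics.

\begin{lemma}\label{lem:periodic}
If every geodesic fits in $A$, then $(i)$ holds.
\end{lemma}

\begin{proof}
Let $s,t\in\En$ have the same origin $x$. Since all valences are at least $3$,
there is a geodesic $u$ of length $n\,d(v,av)$ that ends at $x$ and meets $s$ and
$t$ nowhere else. Let $u_0$ consist of the first $n$ edges of $u$. Along the
geodesic $us$, the segment $s$ is the shift of $u_0$ by $n\,d(v,av)$. Once $us$
has been moved into $A$, this shift is realised by $a^n$ or by $a^{-n}$. So $s$
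is a copy of $u_0$. For the same reason $t$ is a copy of $u_0$, and hence of $s$.

Thus the stabiliser of each vertex is transitive on each sphere around it. In
particular vertices at distance $2$, and hence vertices at any even distance, lie
in the same orbit. If there is one orbit of vertices, $(i)$ holds with $l=1$.
Otherwise the orbits are the two parity classes, and $(i)$ holds with $l=2$.
\end{proof}

\begin{lemma}\label{lem:b}
Suppose that $\Gamma$ fixes no end. For every geodesic $\sigma$ there is an
element $b$ advancing $e$ such that $[v,bv]$ contains a copy of $\sigma$.
\end{lemma}

\begin{proof}
Let $\xi$ be the forward end of $A$. The orbit $\Gamma\xi$ has at least two
points, so the lines joining its points form a non-empty invariant subtree, which
must be $\TT$. The last edge of $\sigma$ lies on one of these lines. Hence
$\sigma$ extends forwards to a ray ending at some $g\xi$, and this ray runs
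through $ga^ke$ for all large $k$. Using the backward end of $A$ in the same way,
we extend $\sigma$ backwards through an edge $g'a^{-k}e$. We obtain a geodesic
that runs through a copy $h_1e$ of $e$, then through $\sigma$, and then through a
copy $h_2e$. Take $b=h_1^{-1}h_2$.
\end{proof}

\subsection{Choice of words}

For the rest of the proof, assume that $(i)$ and $(ii)$ fail. By
Lemmas~\ref{lem:periodic} and~\ref{lem:b} there is an element $b$ advancing $e$
such that
\begin{equation}\label{eq:marker}
[v,bv]\text{ does not fit in }A.
\end{equation}
Replacing $a$ and $b$ by positive powers preserves $A$ and \eqref{eq:marker}, so
we may assume that $d(v,av)=d(v,bv)=:L$.

Let $w$ be a positive word in $a$ and $b$. By \eqref{eq:concat}, the geodesic
$[v,wv]$ is divided into \emph{blocks} of length $L$, one for each letter of $w$.
The block of a letter $a$ is a copy of $[v,av]$, and that of a letter $b$ is a
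copy of $[v,bv]$. By \eqref{eq:marker},
\begin{equation}\label{eq:block}
\text{a block inside a geodesic that fits in $A$ belongs to a letter $a$.}
\end{equation}
For $n$ in the set $N:=\{4,6,8,\dots\}$, define
\[
s_n:=[v,\,a^nba^2v],\qquad g_n:=a^nba^2b^3.
\]

\begin{lemma}\label{lem:read}
Let $w$ be a positive word in $a$ and $b$, and let $n\in N$.
\begin{enumerate}
\item If $[v,wv]$ contains a copy of $s_n$, then $w$ has the subword $a^{n-1}$.
\item If $[v,wv]$ contains a copy of $\bar s_n$, then $w$ has a subword
$a\,{*}\,{*}\,a^{n-1}$, where each $*$ stands for an arbitrary letter.
\end{enumerate}
\end{lemma}

\begin{proof}
The geodesic $s_n$ consists of three pieces of lengths $nL$, $L$ and $2L$, and
the first and last of them fit in $A$. Any subgeodesic of $[v,wv]$ of length $nL$
contains $n-1$ consecutive blocks, so \eqref{eq:block} gives (1).

For (2), parametrise $[v,wv]$ by the distance from $v$, so that block number
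$j\geq0$ is $[jL,(j+1)L]$. If the copy of $\bar s_n$ starts at $r$, then
\[
[r,\,r+2L]\qquad\text{and}\qquad[r+3L,\,r+(n+3)L]
\]
fit in $A$. With $i=\lceil r/L\rceil$, the first interval contains block $i$, and
the second contains the $n-1$ blocks $i+3,\dots,i+n+1$. Apply \eqref{eq:block}
again.
\end{proof}

\begin{lemma}\label{lem:values}
For all $k\geq1$ and all $m<n$ in $N$,
\[
f_{s_n}(a^k)=f_{s_n}(b^k)=f_{s_n}(g_m^k)=0.
\]
Moreover $f_{s_n}(g_n^k)\geq k$ for all $k\geq 1$ and $n\in N$.
\end{lemma}

\begin{proof}
The geodesic $[v,a^kv]$ lies in $A$, while $s_n$ does not fit in $A$ by
\eqref{eq:marker}. Hence $f_{s_n}(a^k)=0$. Since $m\leq n-2$, neither $b^k$ nor
$g_m^k$ has the subword $a^{n-1}$, so $f_{s_n}$ vanishes on both by
Lemma~\ref{lem:read}.

Finally consider $g_n^k=(a^nba^2b^3)^k$. Its geodesic contains a copy of $s_n$ at
the start of each of the $k$ periods. As $n-1\geq3$, any occurrence of $a^{n-1}$
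in this word begins at the first or second letter of a period. The letter three
places earlier, if there is one, belongs to the final $b^3$ of the previous
period. So there is no subword $a\,{*}\,{*}\,a^{n-1}$, and by
Lemma~\ref{lem:read} there is no copy of $\bar s_n$ to subtract.
\end{proof}

\subsection{Conclusion of the proof}

For $c\in\ell^1(N)$ set
\[
\phi_c:=\sum_{n\in N}\frac{c_n}{|s_n|}\,f_{s_n}.
\]
At each $g\in\Gamma$ the sum is finite, because $f_{s_n}(g)=0$ once
$|s_n|>d(v,gv)$. By \eqref{eq:defect} we have $|\delta^1\phi_c|\leq3\|c\|_1$. So
$c\mapsto[\delta^1\phi_c]$ is a linear map $\ell^1(N)\to\hb^2(\Gamma,\RR)$.

Suppose that $c\neq0$ is in its kernel, so that $\phi_c$ is at bounded distance
from a homomorphism $\chi\colon\Gamma\to\RR$. By Lemma~\ref{lem:values}, $\phi_c$
vanishes on all positive powers of $a$ and of $b$. Hence $\chi(a)=\chi(b)=0$, and
$\phi_c$ is bounded on the subgroup $\langle a,b\rangle$. But if $m$ is the least
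index with $c_m\neq0$, the same lemma gives
\[
|\phi_c(g_m^k)|=\frac{|c_m|}{|s_m|}\,f_{s_m}(g_m^k)\geq\frac{|c_m|}{|s_m|}\,k
\qquad\text{for all }k\geq1,
\]
a contradiction. The map is therefore injective. Restricting it to finitely
supported $c$ shows that the classes $[\delta^1f_{s_n}]$, $n\in N$, are linearly
independent. This proves $(iii)$ and the last assertion of the theorem.\qed

\section{Remarks on actions with a fixed end}

Bargagnati and Bogliolo \cite{BB} quote Theorem~\ref{thm:main} without the mutual
exclusiveness, referring to an observation in Hofmann's thesis \cite{Hofmann}.
Section~\ref{sub:exclusive} proves it in the form stated here. The following
example shows where care is needed.

The group $\langle x,t\mid txt^{-1}=x^2\rangle$ acts vertex-transitively on its
trivalent Bass--Serre tree and fixes an end. If $s$ is an edge pointing to that
end, then $f_s$ is a non-zero homomorphism. So in case $(ii)$ median
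quasimorphisms need not be bounded, contrary to what is asserted in
\cite[Section~3.1]{IPS}, although their classes vanish. Also, the free group on
$x$ and $t$ acts on the same tree through this quotient. That action is in case
$(ii)$, while the group has infinite-dimensional second bounded cohomology. Thus
$(ii)$ forces the vanishing of the median classes of the given action, and not
that of $\hb^2(\Gamma,\RR)$.

\begin{thebibliography}{OOR}

\bibitem[BB]{BB}
G.~Bargagnati and E.~Bogliolo,
\emph{Bounded cohomology of groups acting on trees with almost prescribed local
actions}, arXiv:2412.15463.

\bibitem[BF02]{BF02}
M.~Bestvina and K.~Fujiwara,
\emph{Bounded cohomology of subgroups of mapping class groups},
Geom. Topol. \textbf{6} (2002), 69--89.

\bibitem[BF09]{BF09}
M.~Bestvina and K.~Fujiwara,
\emph{A characterization of higher rank symmetric spaces via bounded cohomology},
Geom. Funct. Anal. \textbf{19} (2009), 11--40.

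\bibitem[Bro]{Brooks}
R.~Brooks, \emph{Some remarks on bounded cohomology},
in: Riemann surfaces and related topics, Ann. of Math. Stud. \textbf{97},
Princeton Univ. Press, 1981, 53--63.

\bibitem[CF]{CF}
P.-E.~Caprace and K.~Fujiwara,
\emph{Rank one isometries of buildings and quasi-morphisms of Kac--Moody groups},
Geom. Funct. Anal. \textbf{19} (2010), 1296--1319; arXiv:0809.0470.

\bibitem[CS]{CS}
P.-E.~Caprace and M.~Sageev,
\emph{Rank rigidity for CAT(0) cube complexes},
Geom. Funct. Anal. \textbf{21} (2011), 851--891.

\bibitem[Fuj]{Fujiwara}
K.~Fujiwara,
\emph{The second bounded cohomology of an amalgamated free product of groups},
Trans. Amer. Math. Soc. \textbf{352} (2000), 1113--1129.

\bibitem[Hof]{Hofmann}
F.~Hofmann, \emph{Quasimorphisms and bounded cohomology},
Master's thesis, Universit\"at Regensburg, 2023.

\bibitem[IPS]{IPS}
A.~Iozzi, C.~Pagliantini and A.~Sisto,
\emph{Characterising actions on trees yielding non-trivial quasimorphisms},
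arXiv:1411.7852. References are to the arXiv text.

\bibitem[MS]{MS}
N.~Monod and Y.~Shalom,
\emph{Cocycle superrigidity and bounded cohomology for negatively curved spaces},
J. Differential Geom. \textbf{67} (2004), 395--455.

\bibitem[OOR]{OOR}
D.~Osin, K.~Oyakawa and A.~Rapinchuk,
\emph{Classifying group actions on hyperbolic spaces}, arXiv:2504.21203.

\end{thebibliography}

\end{document}
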